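\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\numberwithin{equation}{section}
\newenvironment{pf}{\noindent{\bf Proof.}}{\hfill $\square$\medskip}

\def\CC{{\mathbb C}}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\cO{{\mathcal O}}
\def\sA{{\sf A}}
\def\sF{{\sf F}}
\def\sT{{\sf T}}
\def\coh{\operatorname{\sf coh}}
\def\gr{\operatorname{\sf gr}}
\def\qgr{\operatorname{\sf qgr}}
\def\Hom{\operatorname{Hom}}
\def\Tor{\operatorname{Tor}}
\def\NS{\operatorname{NS}}
\def\rk{\operatorname{rk}}
\def\s{\sigma}
\def\l{\lambda}
\def\G{\Gamma}

\begin{document}

\title[Twisted homogeneous coordinate rings of positive entropy]
{The torus of Penrose tilings and twisted homogeneous coordinate rings of positive entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

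\subjclass{14A22, 16S38, 16W50, 14F08, 14J50, 52C23}

\keywords{Twisted homogeneous coordinate ring, coherent ring, entropy, tilting, Penrose tiling,
Grothendieck group}

\begin{abstract}
Let $\s$ be an automorphism of positive entropy of a smooth complex projective surface $X$. Its
twisted homogeneous coordinate rings $B=B(X,L,\s)$ grow exponentially and are not noetherian, so
the theorem of Artin and Van den Bergh does not apply to them. We prove that $B$ is graded coherent
when $L$ is sufficiently ample, and that $\qgr B$ is the tilt of $\coh X$ at a slope determined by
a nef eigenclass of $\s$. Hence $\qgr B$ and $\coh X$ are derived equivalent. We describe the order
on the Grothendieck group and, when $\s$ has no periodic curves, all the simple objects. Inflation
on the torus that parametrizes Penrose tilings is an example. An appendix gives a finitely
presented connected graded algebra that is graded coherent but not coherent.
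\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth projective surface over $\CC$, $\s$ an automorphism of $X$, and $L$ an ample
invertible sheaf.

Let $\Phi:=L\otimes\s^*(-)$ and $L_n:=\Phi^n\cO_X$ for $n\in\ZZ$. The
{\sf twisted homogeneous coordinate ring} is
$$
B=B(X,L,\s):=\bigoplus_{n\ge 0}\Hom(\cO_X,L_n),
\qquad a\cdot b:=\Phi^{\deg a}(b)\circ a .
$$

Let $\l$ be the spectral radius of $\s^*$ on the N\'eron--Severi group. The topological entropy of
$\s$ is $\log\l$.

\subsection{}
A graded ring is {\sf left graded coherent} if its finitely generated graded left ideals are
finitely presented. Its finitely presented graded left modules then form an abelian category
$\gr B$. The quotient of $\gr B$ by the finite dimensional modules, $\qgr B$, plays the role of the
coherent sheaves on a non-commutative projective scheme.

Smith \cite{Sm1} showed that for $\CC\langle x,y\rangle/(y^2)$ this scheme is an algebraic version
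of Connes's space of Penrose tilings \cite[Sect.~II.3]{Co}. Its Grothendieck group is
$\ZZ[\tau]\subset\RR$, where $\tau$ is the golden ratio, and the Serre twist multiplies by $\tau$.
His example suggests that coherent rings of exponential growth can serve as coordinate rings for
dynamical systems of positive entropy. For shifts of finite type this is now well understood through
path algebras of quivers \cite{Sm2,BD}.

\subsection{}
For an algebraic dynamical system $(X,\s)$ the natural coordinate ring is $B(X,L,\s)$, and its
theory covers exactly the case of zero entropy. Artin and Van den Bergh \cite{AV} proved that $B$ is
noetherian and $\qgr B\equiv\coh X$ when $L$ is $\s$-ample, and they found a K3 surface with an
automorphism admitting no $\s$-ample sheaf. Keeler \cite{Ke} proved that an ample $L$ is $\s$-ample
if and only if $\l=1$. If $\l>1$, then $B$ has exponential growth and is not noetherian.

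As far as we know, it has remained open whether $B$ has an abelian category of coherent sheaves when
$\l>1$, and what that category is. We answer both questions for sufficiently ample $L$.

\subsection{The main result}
\label{intro.main}
Suppose $\l>1$. There is a non-zero nef real class $D_-$ such that $\s^*D_-=\l^{-1}D_-$. The
{\sf volume} of $E\in D^b(\coh X)$ is
$$
v(E):=c_1(E)\cdot D_-+p\,\rk E,
\qquad\hbox{where}\quad p:=\frac{c_1(L)\cdot D_-}{\l-1}.
$$
The constant $p$ is chosen so that $v(\Phi E)=\l v(E)$. Define
\begin{align*}
\sT&:=\{\hbox{coherent sheaves whose non-zero torsion-free quotients all have $v>0$}\},\\
\sF&:=\{\hbox{torsion-free coherent sheaves whose subsheaves all have $v\le 0$}\},\\
\sA&:=\{E\in D^b(\coh X)\;|\;\mathcal H^{0}E\in\sT,\ \mathcal H^{-1}E\in\sF,\
\mathcal H^iE=0\hbox{ otherwise}\}.
\end{align*}
The category $\sA$ is abelian and contains $\cO_X$. For $E\in\sA$, the rule
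$a\cdot s:=\Phi^{\deg a}(s)\circ a$ makes
$$
\G(E):=\bigoplus_{n\ge 0}\Hom(\cO_X,\Phi^nE)=\bigoplus_{n\ge 0}\Hom(L_{-n},E)
$$
a graded left $B$-module.

\begin{thm}
\label{thm.main}
Suppose $\l>1$. There is an ample class $h$, depending only on $X$ and $\s$, such that the following
hold whenever $c_1(L)-h$ is nef.
\begin{enumerate}
\item $B$ is a finitely generated algebra and is left and right graded coherent.
\item $\G$ induces an equivalence of categories
$$
\sA\,\equiv\,\qgr B
$$
under which $\cO_X$ corresponds to $B$ and $\Phi$ to the Serre twist.
\item $D^b(\qgr B)\equiv D^b(\coh X)$.
\end{enumerate}
\end{thm}

We call such an $L$ {\sf sufficiently ample}. Combining Theorem \ref{thm.main} with \cite{AV} and
\cite{Ke} removes the condition on $\l$.

\begin{cor}
For every automorphism $\s$ of a smooth complex projective surface $X$, and every sufficiently ample
$L$, the ring $B(X,L,\s)$ is graded coherent and $D^b(\qgr B)\equiv D^b(\coh X)$.
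\end{cor}

In particular, $\qgr B$ has finite dimensional Ext groups and finite homological dimension, and its
derived category has a Serre functor.

We do not know whether these results hold for every ample $L$, or when $\dim X\ge 3$.

\subsection{The Grothendieck group}
The volume measures the growth of modules, and it decides which classes come from modules.

\begin{thm}
\label{thm.K0}
Under the hypotheses of Theorem \ref{thm.main}, $K_0(\qgr B)\cong K_0(X)$. If $M\in\gr B$, then
$$
\lim_{n\to\infty}\frac{\dim M_n}{\dim B_n}=\frac{v([M])}{p}.
$$
Every class of positive volume is the class of an object in $\qgr B$, and no class of negative
volume is.
\end{thm}

\subsection{Points}
When $\l=1$ the simple objects in $\qgr B$ are the points of $X$. When $\l>1$ there can be others.

\begin{thm}
\label{thm.points}
Under the hypotheses of Theorem \ref{thm.main}, suppose no curve in $X$ is periodic under $\s$. The
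simple objects in $\qgr B\equiv\sA$ are
\begin{enumerate}
\item the skyscraper sheaves $\cO_x$, $x\in X$, and
\item the complexes $F[1]$ where $F\ne 0$ is a vector bundle, $v(F)=0$, and $v(F')<0$ for all
subsheaves $F'$ with $0<\rk F'<\rk F$.
\end{enumerate}
\end{thm}

\subsection{Penrose tilings}
\label{intro.penrose}
Let $\zeta=e^{2\pi i/5}$ and $J:=\CC^2/\ZZ[\zeta]$, the lattice being embedded by
$\zeta\mapsto(\zeta,\zeta^2)$. By work of de Bruijn \cite{dB} and Robinson \cite{Ro}, the space of
all Penrose tilings of the plane maps onto this torus, and the map is one-to-one almost everywhere.
Translating a tiling moves the first coordinate, and inflation becomes multiplication by $\tau$.

The torus $J$ is an abelian surface, the Jacobian of $y^2=x^5-1$. Let $\Theta$ be its principal
polarization.

\begin{cor}
\label{cor.penrose}
Let $B=B(J,\Theta^{\otimes m},\tau)$ with $m\gg 0$.
\begin{enumerate}
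\item $B$ is graded coherent and $\dim B_n=m^2(\tau^{2n}-2+\tau^{-2n})$ for $n\ge 1$.
\item Suitably normalized, the volume maps $K_0(\qgr B)$ onto $\ZZ[\tau]$ and the positive cone onto
$\ZZ[\tau]\cap\RR_{\ge 0}$. The Serre twist multiplies volumes by $\tau^2$.
\item The simple objects include a family parametrized by $J$, whose modules have Hilbert function
$1$. They also include a family parametrized by a torsor under the dual abelian surface, whose
modules have Hilbert function eventually $m^2$.
\end{enumerate}
\end{cor}

Thus the ordered group found by Connes and Smith reappears as the group of volumes, with $\tau^2$ the
factor by which inflation scales area. The points of Smith's curve come from tilings up to isometry.
Here the tilings are not identified with their translates.

\subsection{The method, and related work}
The closest earlier result is due to Polishchuk \cite{Po1}. He showed that tilting the coherent
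sheaves on an elliptic curve at a quadratic irrational slope gives $\qgr$ of a coherent algebra. His
algebras come from Fourier--Mukai transforms. Piontkovski's non-noetherian projective lines \cite{Pi}
are tilts of categories of quiver representations \cite{Mi}. The construction of $\sA$ is that of
Happel, Reiten, and Smal\o\ \cite{HRS}, in the form Bridgeland \cite{Br} used on surfaces, except
that our polarization is irrational and on the boundary of the nef cone. The formal part of our
argument, section \ref{sect.formal}, follows Polishchuk's theory of ample sequences \cite{Po2}.

The new ingredient is the vanishing theorem in section \ref{sect.van}. The classes $-c_1(L_{-n})$ go
to infinity along the boundary ray spanned by $D_-$, so Serre vanishing fails for them. Pulling back
by $\s^{\lfloor n/2\rfloor}$ does not change cohomology, and it moves these classes deep into the
ample cone. It also moves the sheaf being twisted. We show that the building blocks of $\sT$ remain
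stable under all these pull-backs, so up to twist they remain in a bounded family.

\subsection{Graded coherent versus coherent}
Theorem \ref{thm.main} concerns graded ideals only. Smith \cite[Sect.~2.2]{Sm1} asked whether a ring
with finite dimensional homogeneous components can be graded coherent without being coherent. In his
example, and in those recorded in \cite[Example 2.6]{ST}, the components are infinite dimensional.
Appendix \ref{app}, which is independent of the rest of the paper, shows that the answer is yes.

\section{Some general results}

From now on $\l>1$.

\subsection{The action of $\s$ on divisor classes}
Fix a norm on $N:=\NS(X)\otimes\RR$, and write $K$ for the canonical class. The following is
standard; see \cite{Ca}.

\begin{lemma}
There are nef classes $D_+$ and $D_-$ such that
$$
\s^*D_\pm=\l^{\pm1}D_\pm,\qquad D_\pm^2=0,\qquad D_+\cdot D_-=1.
$$
The subspace $N_0:=\{D_+,D_-\}^\perp$ is $\s^*$-stable, negative definite, and contains $K$.
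\end{lemma}
\begin{pf}
Since $\s^*$ is an isometry, it has the same spectral radius as its inverse. Both preserve the nef
cone, so the Perron--Frobenius theorem for cones gives non-zero nef eigenvectors $D_\pm$. The
equation $D_\pm^2=\l^{\pm2}D_\pm^2$ gives $D_\pm^2=0$. By the Hodge index theorem,
$D_+\cdot D_->0$ and $N_0$ is negative definite. We rescale to get $D_+\cdot D_-=1$. Finally,
$\s^*K=K$ implies $K\cdot D_\pm=0$.
\end{pf}

Each $\xi\in N$ can therefore be written as
$$
\xi=(\xi\cdot D_-)D_++(\xi\cdot D_+)D_-+\xi_0,\qquad \xi_0\in N_0.
$$
All $\s^*$-orbits in $N_0$ are bounded, and $\s^{n*}$ has norm $O(\l^{|n|})$ on $N$. Every ample
class has positive intersection with $D_+$ and $D_-$.

\subsection{Sheaves on surfaces}
For a sheaf $F$ of rank $r>0$ we write
$$
\delta(F):=c_1(F)/r\qquad\hbox{and}\qquad\Delta(F):=2rc_2(F)-(r-1)c_1(F)^2.
$$
The discriminant $\Delta$ is unchanged by $\s^*$ and by tensoring with an invertible sheaf. The
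Riemann--Roch formula is
\begin{equation}
\label{eq.RR}
\chi(F)=r\Big(\tfrac12\,\delta(F)\cdot\big(\delta(F)-K\big)+\chi(\cO_X)\Big)-\frac{\Delta(F)}{2r}.
\end{equation}
A torsion-free sheaf $F$ is {\sf $H$-stable}, for an ample class $H$, if
$(\delta(F')-\delta(F))\cdot H<0$ for all subsheaves $F'$ with $0<\rk F'<\rk F$. We use two theorems
about such sheaves.

\begin{thm}[Maruyama; {\cite[Thm.~3.3.7]{HL}}]
\label{thm.bdd}
Let $H$ be a rational ample class. The $H$-stable sheaves with a given Hilbert polynomial form a
bounded family.
\end{thm}

The members of a bounded family are generated by their sections after a common twist, and the
kernels of the evaluation maps again form a bounded family. Hence there are invertible sheaves $M_0$
and $M_1$ such that every member is the cokernel of a map $M_1^{\oplus a}\to M_0^{\oplus b}$.

\begin{thm}[Bogomolov; {\cite[Thm.~7.3.3]{HL}}]
\label{thm.bog}
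If $F$ is torsion-free and $\Delta(F)<0$, there is a subsheaf $F'$ with $0<\rk F'<\rk F$ such that
$\xi:=\delta(F')-\delta(F)$ satisfies $\xi^2>0$ and $\xi\cdot H>0$ for ample $H$.
\end{thm}

By the Hodge index theorem, such a $\xi$ has $\xi\cdot D_->0$.

\section{The category $\sA$}

\subsection{Two eigenfunctions of $\Phi$}
Write $\ell:=c_1(L)$ and define
$$
p:=\frac{\ell\cdot D_-}{\l-1},\qquad q:=\frac{\l\,\ell\cdot D_+}{\l-1},
$$
$$
v(E):=c_1(E)\cdot D_-+p\,\rk E,\qquad w(E):=c_1(E)\cdot D_+-q\,\rk E.
$$
Both $v$ and $w$ are additive, $v(\cO_X)=p>0$, and $w(\cO_X)=-q<0$. Because
$c_1(\Phi E)=\s^*c_1(E)+(\rk E)\ell$, we have
\begin{equation}
\label{eq.vw}
v(\Phi E)=\l v(E)\qquad\hbox{and}\qquad w(\Phi E)=\l^{-1}w(E).
\end{equation}

For an invertible sheaf $G$ and $n\ge 0$, define $G_n:=(\Phi^{-n}G)^{-1}$. Then
$$
\Hom(G,\Phi^nE[i])=H^i(E\otimes G_n).
$$
The definition of $\Phi$ gives
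\begin{equation}
\label{eq.sum}
c_1(G_n)=\sum_{i=1}^n\s^{-i*}\ell-\s^{-n*}c_1(G).
\end{equation}
By (\ref{eq.vw}) and (\ref{eq.sum}),
\begin{equation}
\label{eq.Gn}
c_1(G_n)=\big(p-\l^{-n}v(G)\big)D_+-\big(q+\l^{n}w(G)\big)D_-+\eta_n,
\end{equation}
where $\eta_n\in N_0$ has norm $O(n)$.

\subsection{The torsion pair}
Let $\sT$ and $\sF$ be as in section \ref{intro.main}. Torsion sheaves belong to $\sT$, and they have
$v\ge 0$ because $D_-$ is nef. Hence $v\ge 0$ on $\sT$, and a sheaf in $\sT$ of volume zero is
torsion.

A torsion-free sheaf $T$ is {\sf minimal} if $v(T)>0$ and $v(T')\le 0$ for all subsheaves $T'$ of
smaller rank. A minimal sheaf belongs to $\sT$, because the kernel of a map onto a non-zero
torsion-free sheaf has smaller rank. Every torsion-free sheaf of positive volume contains a minimal
one: take a subsheaf of least rank among those of positive volume.

\begin{lemma}
$(\sT,\sF)$ is a torsion pair in $\coh X$.
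\end{lemma}
\begin{pf}
It is clear that $\Hom(\sT,\sF)=0$ and that $\sT$ is closed under quotients.

Suppose $T_1$ and $T/T_1$ are in $\sT$. Let $T'$ be a non-zero torsion-free quotient of $T$ and $I$
the image of $T_1$ in it. If $I=0$, then $T'$ is a quotient of $T/T_1$, so $v(T')>0$. If $I\ne 0$,
then $v(I)>0$ and $v(T'/I)\ge 0$, so again $v(T')>0$. Thus $\sT$ is closed under extensions.

A coherent sheaf $E$ therefore has a largest subsheaf $T$ in $\sT$, and $E/T$ has no non-zero
subsheaf in $\sT$. So $E/T$ is torsion-free and contains no minimal sheaf. Hence $E/T\in\sF$.
\end{pf}

By \cite[Prop.~I.2.1]{HRS}, $\sA$ is the heart of a bounded t-structure on $D^b(\coh X)$. Each
$E\in\sA$ lies in an exact sequence
\begin{equation}
\label{eq.FT}
0\to F[1]\to E\to T\to 0,\qquad F\in\sF,\quad T\in\sT,
\end{equation}
so $v\ge 0$ on $\sA$. By (\ref{eq.vw}), $\Phi$ is an auto-equivalence of $\sA$. Since $\cO_X\in\sT$,
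every $L_n$ belongs to $\sA$.

\section{A vanishing theorem}
\label{sect.van}

In this section $L$ is any ample invertible sheaf and $G$ is an invertible sheaf with $w(G)<0$.

\begin{lemma}
\label{lem.curve}
If $C\subset X$ is an irreducible curve, then $c_1(G_n)\cdot C\to+\infty$.
\end{lemma}
\begin{pf}
If $C\cdot D_->0$, this follows from (\ref{eq.Gn}). If $C\cdot D_-=0$, the classes $\s^{n*}C$,
$n\ge 0$, are bounded, so $\s^{-n*}c_1(G)\cdot C$ is bounded. Each $\s^{-i*}\ell\cdot C$ is a
positive integer, so (\ref{eq.sum}) gives $c_1(G_n)\cdot C\ge n-O(1)$.
\end{pf}

\begin{lemma}
\label{lem.ample}
Let $\delta\in N$ satisfy $\delta\cdot D_-+p>0$. Put $m=\lfloor n/2\rfloor$ and
$$
\xi_n:=\s^{m*}\big(\delta+c_1(G_n)\big).
$$
For every $A\in N$, the class $\xi_n-A$ is ample when $n\gg 0$.
\end{lemma}
\begin{pf}
Since $A$ is arbitrary, it is enough to show that $\xi_n-A$ is nef for $n\gg 0$. By (\ref{eq.Gn}),
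$$
\xi_n=\l^m\big(\delta\cdot D_-+p+o(1)\big)D_++\l^{n-m}\big(-w(G)+o(1)\big)D_-+O(n).
$$
There is $c>0$ such that the coefficients of $D_+$ and $D_-$ both exceed $c\l^m$ when $n\gg 0$.

The class $P:=D_++D_-$ is nef and $P^2=2$. By Kodaira's lemma, $P=A_0+Z$ where $A_0$ is an ample
class and $Z$ is an effective real divisor. There is a constant $\kappa$ such that
$|\eta\cdot C|\le\kappa\|\eta\|\,A_0\cdot C$ for all $\eta\in N$ and all curves $C$. Thus, for
$n\gg 0$ and all irreducible curves $C$,
\begin{equation}
\label{eq.lower}
(\xi_n-A)\cdot C\;\ge\;c\l^m\,P\cdot C-\kappa'n\,A_0\cdot C,
\end{equation}
where $\kappa'$ is independent of $n$ and $C$.

If $C$ is not a component of $Z$, then $P\cdot C\ge A_0\cdot C$. The right-hand side of
(\ref{eq.lower}) is therefore positive for all these curves as soon as $c\l^m>\kappa'n$.

It remains to treat the finitely many components $C$ of $Z$. If $P\cdot C>0$, the right-hand side of
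(\ref{eq.lower}) tends to $+\infty$. If $P\cdot C=0$, the class of $C$ lies in $N_0$, so its orbit
is bounded. Then (\ref{eq.sum}) gives
$$
\xi_n\cdot C=\sum_{i=1}^n\s^{(m-i)*}\ell\cdot C+O(1)\;\ge\;n-O(1).
$$
In both cases $(\xi_n-A)\cdot C>0$ for $n\gg 0$.
\end{pf}

\begin{lemma}
\label{lem.stable}
If $T$ is minimal, there is a rational ample class $H$ such that $\s^{m*}T$ is $H$-stable for all
$m\ge 0$.
\end{lemma}
\begin{pf}
Let $T'\subset T$ be a subsheaf with $0<\rk T'<\rk T$, and put $\xi:=\delta(T')-\delta(T)$. With
$\epsilon:=v(T)/\rk T>0$, minimality gives
$$
\xi\cdot D_-\le-\epsilon.
$$

Embed $T$ in a direct sum of copies of an invertible sheaf $M$. There is then a non-zero map
$\det T'\to M^{\otimes\rk T'}$, so $c_1(M)-\delta(T')$ has non-negative intersection with every nef
class. Hence there is a constant $\kappa$, independent of $T'$, such that
$$
\xi\cdot\eta\;\le\;\big(c_1(M)-\delta(T)\big)\cdot\eta\;\le\;\kappa\|\eta\|
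\qquad\hbox{for all nef }\eta.
$$

Since $\s^{-m*}$ has norm $O(\l^m)$, every sufficiently small ample class $A$ satisfies
$\kappa\|\s^{-m*}A\|<\epsilon\l^m$ for all $m\ge 0$. The small ample classes form a non-empty open
set, so we can choose such an $A$ for which $H:=D_-+A$ is rational. Then $H$ is ample and
$$
\s^{m*}\xi\cdot H=\xi\cdot\s^{-m*}H=\l^m\,\xi\cdot D_-+\xi\cdot\s^{-m*}A<0.
$$
This proves the lemma.
\end{pf}

\begin{thm}
\label{thm.van}
Let $G$ be an invertible sheaf with $w(G)<0$, and let $E\in\sA$. If $n\gg 0$, then
$$
\Hom(G,\Phi^nE[i])=0\qquad\hbox{for all }i>0.
$$
\end{thm}
\begin{pf}
We must show that $H^i(E\otimes G_n)=0$. The objects with this property are closed under extensions.
By (\ref{eq.FT}), we may assume $E=F[1]$ with $F\in\sF$, or $E\in\sT$.

\underline{Case 1: $E=F[1]$.}
The only group to consider is $H^2(F\otimes G_n)$. Write $F$ as a quotient of a direct sum of copies
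of an invertible sheaf $M$. By (\ref{eq.Gn}), the degree of $G_n$ with respect to a fixed ample class
tends to $+\infty$. So $H^2(M\otimes G_n)=0$ for $n\gg 0$ by Serre duality, whence
$H^2(F\otimes G_n)=0$.

\underline{Case 2: $E$ is a torsion sheaf.}
Filtering $E$, we may assume it is a coherent sheaf on an integral curve. Such a sheaf has no higher
cohomology after tensoring with any invertible sheaf of sufficiently large degree. Now apply Lemma
\ref{lem.curve}.

\underline{Case 3: $E=T$ is minimal.}
Let $r=\rk T$ and $m=\lfloor n/2\rfloor$, and define
$$
T_n:=\s^{m*}(T\otimes G_n).
$$
This sheaf has the same cohomology as $T\otimes G_n$, and the same rank and discriminant as $T$. It
is $H$-stable for the class $H$ in Lemma \ref{lem.stable}. Moreover, $\delta(T_n)$ is the class
$\xi_n$ in Lemma \ref{lem.ample} for $\delta=\delta(T)$. That lemma applies because
$\delta(T)\cdot D_-+p=v(T)/r>0$.

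Write $T_n=T_n'\otimes U_n$ where $U_n$ is invertible and $c_1(T_n')$ belongs to a fixed finite set
of representatives for $\NS(X)/r\NS(X)$. The sheaves $T'_n$ are $H$-stable of rank $r$ and
discriminant $\Delta(T)$. They have only finitely many Hilbert polynomials, so form a bounded family
by Theorem \ref{thm.bdd}. Hence there are invertible sheaves $M_0$ and $M_1$, independent of $n$, and
exact sequences
$$
0\to R_n\to M_0^{\oplus b_n}\to T_n'\to 0,\qquad M_1^{\oplus a_n}\to R_n\to 0.
$$

The difference $c_1(U_n)-\xi_n$ takes finitely many values. By Lemma \ref{lem.ample}, the classes
$c_1(M_j\otimes U_n)-K$, $j=0,1$, are therefore ample for $n\gg 0$. By the Kodaira vanishing theorem,
$M_j\otimes U_n$ has no higher cohomology. The second sequence now gives $H^2(R_n\otimes U_n)=0$, and
the first gives $H^1(T_n)=H^2(T_n)=0$.

\underline{Case 4: $E\in\sT$ is arbitrary.}
We use induction on the rank. By Case 2 we may assume $E$ is torsion-free and non-zero. Then
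$v(E)>0$, so $E$ contains a minimal sheaf $T$. The quotient $E/T$ is in $\sT$ and has smaller rank,
so the result follows from Case 3 and the induction hypothesis.
\end{pf}

Taking $G=\cO_X$ gives the following. Negative Ext groups vanish because $\cO_X\in\sA$.

\begin{cor}
\label{cor.exact}
The functor $\G$ is left exact on $\sA$, and it sends each short exact sequence to a sequence that
is exact in all large degrees. If $E\in\sA$, then $\dim\G(E)_n=\chi(\Phi^nE)$ for $n\gg 0$.
\end{cor}

\section{Proof of Theorem \ref{thm.main}}

\subsection{The choice of $h$}
Fix an ample invertible sheaf $\cO_X(1)$. Let $Z_0$ be the ideal sheaf of the diagonal in
$X\times X$. Choose exact sequences
\begin{equation}
\label{eq.diag}
0\to Z_{i+1}\to P_i\to Z_i\to 0,\qquad 0\le i\le 3,
\end{equation}
in which $P_i$ is a finite direct sum of copies of $\cO_X(-e_i)\boxtimes\cO_X(-e_i)$ for some integer
$e_i$. These choices do not depend on $L$.

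Write $L':=\s^{-1*}L=L_{-1}^{-1}$. We impose three conditions on $L$:
\begin{enumerate}
\item[(a)] $L'(-e_i)$ has no higher cohomology for $0\le i\le 3$;
\item[(b)] $w(\cO_X(e_i))<0$ for $i=0,1$;
\item[(c)] $pq>\chi(\cO_X)-\tfrac18K^2$.
\end{enumerate}
All three hold if $\ell-h$ is nef and $h$ is a large enough multiple of an ample class. For (a) this
follows from Kodaira vanishing. For (b) and (c) it holds because $p$ and $q$ are fixed positive
multiples of $\ell\cdot D_-$ and $\ell\cdot D_+$. We take $h$ so large that the three conditions also
hold with $\s^{-1}$ in place of $\s$.

From now on $\ell-h$ is nef.

\subsection{Finite generation}

\begin{prop}
\label{prop.fg}
If $E\in\sA$, then $B_1\G(E)_n=\G(E)_{n+1}$ for $n\gg 0$. In particular, $\G(E)$ is a finitely
generated $B$-module, and $B$ is a finitely generated algebra.
\end{prop}
\begin{pf}
Let $\pi_1$ and $\pi_2$ be the projections from $X\times X$, and write
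$\Psi^j(Z):=R^j\pi_{1*}(Z\otimes\pi_2^*L')$. By (a), $\Psi^j(P_i)=0$ for $j>0$. Also $\Psi^3=0$, so
(\ref{eq.diag}) gives $\Psi^2(Z_i)=0$ for $i\le 3$. It then gives $\Psi^1(Z_i)=0$ for $i\le 2$.

Put $V:=H^0(L')$ and $Y_i:=\Psi^0(Z_i)$. We obtain exact sequences
$$
0\to Y_0\to V\otimes\cO_X\to L'\to 0
\qquad\hbox{and}\qquad
0\to Y_{i+1}\to\cO_X(-e_i)^{\oplus s_i}\to Y_i\to 0
$$
for $i=0,1$. It follows that $Y_0$, $Y_1$, and $Y_2$ are locally free. With $Q_i:=Y_i^\vee$, the dual
sequences are
\begin{gather}
0\to L_{-1}\to V^*\otimes\cO_X\to Q_0\to 0,\label{eq.Q0}\\
0\to Q_i\to\cO_X(e_i)^{\oplus s_i}\to Q_{i+1}\to 0,\qquad i=0,1.\label{eq.Qi}
\end{gather}

By (b), Theorem \ref{thm.van} applies to $G=\cO_X(e_i)$. So for $n\gg 0$ the sequences (\ref{eq.Qi})
give injections
$$
\Hom(Q_0,\Phi^nE[1])\hookrightarrow\Hom(Q_1,\Phi^nE[2])\hookrightarrow\Hom(Q_2,\Phi^nE[3]).
$$
The last group is $H^3(Y_2\otimes\Phi^nE)$. It is zero because $\dim X=2$ and the cohomology sheaves
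of $\Phi^nE$ lie in non-positive degrees. By (\ref{eq.Q0}), the composition map
$$
V\otimes\Hom(\cO_X,\Phi^nE)\longrightarrow\Hom(L_{-1},\Phi^nE)
$$
is therefore surjective. Applying $\Phi$ identifies it with the multiplication map
$B_1\otimes\G(E)_n\to\G(E)_{n+1}$.

The last sentence of the proposition follows because each $\G(E)_n$ is finite dimensional and
$\G(\cO_X)=B$.
\end{pf}

\subsection{Non-vanishing}

\begin{prop}
\label{prop.nonzero}
If $E\in\sA$, then
\begin{equation}
\label{eq.growth}
\dim\G(E)_n=q\,v(E)\,\l^n+O(n^2).
\end{equation}
If $E\ne 0$, then $\G(E)_n\ne 0$ for all $n\gg 0$.
\end{prop}
\begin{pf}
Take $G=\cO_X$, so that $\chi(\Phi^nE)=\chi(E\otimes G_n)$. Let $F$ be a sheaf of rank $r>0$. By
(\ref{eq.Gn}),
$$
\delta(F\otimes G_n)=\Big(\frac{v(F)}{r}-p\l^{-n}\Big)D_++\Big(q\l^n+\frac{w(F)}{r}\Big)D_-+\theta_n,
$$
where $\theta_n\in N_0$ has norm $O(n)$. Since $K\in N_0$, (\ref{eq.RR}) gives
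\begin{equation}
\label{eq.chi}
\frac{\chi(\Phi^nF)}{r}=\Big(\frac{v(F)}{r}-p\l^{-n}\Big)\Big(q\l^n+\frac{w(F)}{r}\Big)
+\frac{\theta_n\cdot(\theta_n-K)}{2}+\chi(\cO_X)-\frac{\Delta(F)}{2r^2}.
\end{equation}
Thus $\chi(\Phi^nF)=q\,v(F)\l^n+O(n^2)$. Sheaves of positive rank generate $K_0(X)$, so
(\ref{eq.growth}) follows from Corollary \ref{cor.exact}.

To prove the second statement we may assume $v(E)=0$. By (\ref{eq.FT}) and Corollary
\ref{cor.exact}, there are two cases.

Suppose first that $E$ is a non-zero torsion sheaf. Then
$\chi(E\otimes G_n)=\chi(E)+c_1(E)\cdot c_1(G_n)$. This is the length of $E$ if the support of $E$ is
finite. Otherwise it tends to $+\infty$, by Lemma \ref{lem.curve}.

Now suppose $E=F[1]$ with $0\ne F\in\sF$ and $v(F)=0$. Every non-zero subsheaf $F'$ satisfies
$(\delta(F')-\delta(F))\cdot D_-\le 0$, so $\Delta(F)\ge 0$ by Theorem \ref{thm.bog}. Because $N_0$
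is negative definite,
$$
\theta_n\cdot(\theta_n-K)=\big(\theta_n-\tfrac12K\big)^2-\tfrac14K^2\le-\tfrac14K^2.
$$
Hence (\ref{eq.chi}) gives
$$
\frac{\chi(\Phi^nF)}{r}\le-pq-\tfrac18K^2+\chi(\cO_X)+o(1).
$$
By (c), this is negative for $n\gg 0$. Therefore $\chi(\Phi^nE)>0$.
\end{pf}

\subsection{The equivalence}
\label{sect.formal}
We say an object in $\sA$ is {\sf free} if it is a finite direct sum of sheaves $L_{-j}$ with
$j\ge 0$. Since $L_n^{-1}$ is ample for $n<0$, we have $\G(L_{-j})=B(-j)$. For $P$ free and
$E\in\sA$, it follows that
\begin{equation}
\label{eq.yoneda}
\Hom(P,E)=\Hom_{B}\big(\G(P),\G(E)\big),
\end{equation}
where the right-hand side denotes the degree-preserving homomorphisms.

\medskip
\noindent
{\bf Proof of Theorem \ref{thm.main}.}
(1)
After a degree shift, every homomorphism between finitely generated graded free $B$-modules is
$\G(f)$ for a map $f$ between free objects, by (\ref{eq.yoneda}). Its kernel is $\G(\ker f)$, where
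$\ker f$ is taken in $\sA$. This module is finitely generated by Proposition \ref{prop.fg}. Hence $B$
is left graded coherent.

The maps $\s^{(1-n)*}$ on $B_n$ give an anti-isomorphism from $B$ to $B(X,L,\s^{-1})$, so $B$ is also
right graded coherent.

(2)
Let $E\in\sA$. By Proposition \ref{prop.fg} there is a map $f:P\to E$, with $P$ free, such that
$\G(f)$ is surjective. Its kernel $\G(\ker f)$ is finitely generated, so $\G(E)$ is finitely
presented. By Corollary \ref{cor.exact}, $\G$ induces an exact functor
$$
\gamma:\sA\to\qgr B.
$$
It sends $\cO_X$ to $B$ and $\Phi$ to the Serre twist. By Proposition \ref{prop.nonzero}, $\gamma$
kills no non-zero object. It is therefore faithful, and a complex in $\sA$ is exact if its image
under $\gamma$ is.

Every object in $\qgr B$ is represented by a module concentrated in non-negative degrees. Such a
module is the cokernel of $\G(f)$ for a map $f$ between free objects. Its image in $\qgr B$ is
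$\gamma(\operatorname{coker}f)$, so $\gamma$ is essentially surjective.

A morphism $\gamma(E)\to\gamma(E')$ is represented by a homomorphism
$\phi:\G(E)_{\ge j}\to\G(E')$ for some $j\ge 0$. The module $\G(E)_{\ge j}$ is finitely generated by
Proposition \ref{prop.fg}, so is finitely presented by (1). Choose a presentation
$$
\G(P')\to\G(P)\to\G(E)_{\ge j}\to 0
$$
in which $P$ and $P'$ are sums of sheaves $L_{-i}$ with $i\ge j$. By (\ref{eq.yoneda}) it comes from
a complex
\begin{equation}
\label{eq.pres}
P'\to P\to E\to 0
\end{equation}
in $\sA$. This complex is exact because its image under $\gamma$ is. By (\ref{eq.yoneda}) again,
$\phi$ gives a map $P\to E'$ that vanishes on $P'$. The induced map $E\to E'$ is sent by $\gamma$ to
the given morphism. Hence $\gamma$ is full.

(3)
We use the following criterion \cite[Prop.~3.1.16]{BBD}, in its dual form. The realization functor
$D^b(\sA)\to D^b(\coh X)$ is an equivalence if every morphism $E\to E'[i]$, with $E,E'\in\sA$ and
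$i>0$, vanishes after composition with some epimorphism $P\to E$ in $\sA$.

The epimorphism in (\ref{eq.pres}) exists for every $j\ge 0$. If $j$ is large, then
$\Hom(P,E'[i])=0$ by Theorem \ref{thm.van}. So the criterion is satisfied.
\hfill$\square$

\section{The Grothendieck group of $\qgr B$}

\noindent
{\bf Proof of Theorem \ref{thm.K0}.}
Since $\sA$ is the heart of a bounded t-structure, $K_0(\qgr B)\cong K_0(\sA)\cong K_0(X)$. A
finitely presented module agrees with some $\G(E)$ in large degrees, so the formula for the limit
follows from (\ref{eq.growth}). We have seen that $v\ge 0$ on $\sA$.

Let $\alpha\in K_0(X)$ have $v(\alpha)>0$. The numbers $c_1(M)\cdot D_-$, for $M$ invertible, form a
non-zero subgroup of $\RR$ that is stable under multiplication by $\l^{-1}$. This subgroup is dense.
Hence there are invertible sheaves of arbitrarily small positive volume, and also of arbitrarily
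small negative volume.

Write $\rk\alpha=s-t$ with $s,t\ge 1$. Choose invertible sheaves $M_2,\ldots,M_s$ of small positive
volume and $M'_1,\ldots,M'_t$ of small negative volume. Let $M_1$ be the invertible sheaf for which
$$
\alpha':=\sum_{i=1}^s[M_i]-\sum_{j=1}^t[M'_j]
$$
has the same determinant as $\alpha$. Then $v(\alpha')=v(\alpha)$. If the chosen volumes are small
enough, it follows that $v(M_1)>0$. Thus $M_i\in\sT$ and $M_j'\in\sF$ for all $i$ and $j$.

On a smooth surface, a class of rank zero with trivial determinant is a combination of classes of
points. So $\alpha-\alpha'=\sum_a[\cO_{x_a}]-\sum_b[\cO_{y_b}]$. Choose a subsheaf $M_1''\subset M_1$
whose quotient has composition factors $\cO_{y_b}$. It has rank one and the same volume as $M_1$, so
belongs to $\sT$. The object
$$
M_1''\oplus\bigoplus_{i\ge 2}M_i\oplus\bigoplus_jM'_j[1]\oplus\bigoplus_a\cO_{x_a}
$$
is in $\sA$ and has class $\alpha$.
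\hfill$\square$

\section{Points and Penrose tilings}

\subsection{Simple objects}
Suppose $C$ is an irreducible curve with $C\cdot D_-=0$. The classes $\s^{n*}C$, $n\ge 0$, are
bounded and lie in a lattice, so the class of $C$ is periodic. It therefore lies in $N_0$, whence
$C^2<0$. An irreducible curve of negative self-intersection is determined by its class, so $C$ is
periodic.

Thus, when there are no periodic curves, a sheaf in $\sT$ of volume zero has finite length.

\medskip
\noindent
{\bf Proof of Theorem \ref{thm.points}.}
Let $E\in\sA$ be simple. For all $n\gg 0$ there is a non-zero map $L_{-n}\to E$, by Proposition
\ref{prop.nonzero}. It is an epimorphism, so $v(E)\le v(L_{-n})=p\l^{-n}$. Hence $v(E)=0$. By
(\ref{eq.FT}), either $E$ is a sheaf of finite length, and then $E=\cO_x$, or $E=F[1]$ with
$F\in\sF$.

In the second case $F^{\vee\vee}$ is also in $\sF$, and $F^{\vee\vee}/F$ is a proper subobject of
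$F[1]$. So $F$ is locally free. Suppose $F'\subset F$ has $0<\rk F'<\rk F$ and $v(F')=0$. Its
saturation also has volume zero, so we may assume $F'$ is saturated. Then $F/F'\in\sF$, and $F'[1]$
is a non-zero proper subobject of $F[1]$. This contradiction shows that $F$ is as in (2).

Conversely, let $E$ be as in (1) or (2), and let $0\to E'\to E\to E''\to 0$ be exact in $\sA$. All
the cohomology sheaves of $E'$ and $E''$ have volume zero. In particular, $\mathcal H^0E'$ has finite
length.

If $E=\cO_x$, then $\mathcal H^{-1}E'=0$. The torsion-free sheaf $\mathcal H^{-1}E''$ embeds in
$\mathcal H^0E'$, so is zero. Hence $E'$ is a subsheaf of $\cO_x$.

If $E=F[1]$, then $\mathcal H^0E''=0$ and there is an exact sequence
$$
0\to\mathcal H^{-1}E'\to F\to\mathcal H^{-1}E''\to\mathcal H^0E'\to 0.
$$
By the hypothesis on $F$, the first term is zero or has the same rank as $F$. If it is zero, then $F$
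has finite colength in a torsion-free sheaf. Since $F$ is locally free it equals that sheaf, so
$E'=0$. If the first term has the same rank as $F$, then $\mathcal H^{-1}E''$ has rank zero, so
$E''=0$.
\hfill$\square$

\subsection{The Penrose torus}
Let $J$ and $\Theta$ be as in section \ref{intro.penrose}. Write $x\mapsto x'$ for the non-trivial
automorphism of $\mathbb Q(\tau)$.

The surface $J$ is simple, its endomorphism ring is $\ZZ[\zeta]$, and the Rosati involution is
complex conjugation. The principal polarization therefore identifies $\NS(J)$ with $\ZZ[\tau]$. Under
this identification $\Theta$ is $1$, the intersection number of $x$ and $y$ is $xy'+x'y$, and the nef
classes are the totally non-negative ones.

Multiplication by the unit $\tau$ is an automorphism $\s$ of $J$, and $\s^*$ is multiplication by
$\tau^2$. Thus $\l=\tau^2$ and $N_0=0$. We normalize $D_\pm$ so that $x\cdot D_-=x$ and
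$x\cdot D_+=x'$. No curve has $C\cdot D_-=0$, so there are no periodic curves.

\medskip
\noindent
{\bf Proof of Corollary \ref{cor.penrose}.}
Since $\tau^2-1=\tau$, the sheaf $L=\Theta^{\otimes m}$ has $p=m/\tau$ and $q=m\tau$. So $pq=m^2$.

(1)
Coherence follows from Theorem \ref{thm.main}. An ample invertible sheaf on $J$ has no higher
cohomology, so (\ref{eq.chi}) gives
$$
\dim B_n=(p-p\l^{-n})(q\l^n-q)=m^2(\tau^{2n}-2+\tau^{-2n}).
$$

(2)
We have $v(E)=c_1(E)+(m/\tau)\rk E$, which takes all values in $\ZZ[\tau]$ and no others. Now apply
Theorem \ref{thm.K0} and (\ref{eq.vw}).

(3)
The first family consists of the $\cO_x$. The second consists of the objects $F[1]$ where $F$ is
invertible with $c_1(F)=-m/\tau$. These are simple by Theorem \ref{thm.points}. They have
$v(F)=w(F)=0$, so (\ref{eq.chi}) gives $\chi(\Phi^nF[1])=pq=m^2$.
\hfill$\square$

\appendix

\section{A graded coherent algebra that is not coherent}
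\label{app}

Let $k$ be any field, and give $x$, $y$, and $z$ degree one.

\begin{prop}
The algebra $R:=k\langle x,y,z\rangle/(yx^2-xyx,\;zx^2-xzx)$ is left graded coherent but is not left
coherent.
\end{prop}
\begin{pf}
In this proof $u$ ranges over $\{y,z\}$. The words $ux^2$ do not overlap, so the two relations are a
Gr\"obner basis and $R$ has global dimension two. For every left $R$-module $M$, the minimal
resolution of $k$ gives
$$
\Tor^R_2(k,M)=\Big\{(m_y,m_z)\in M^2\;\Big|\;x^2m_y=x^2m_z=0,\ \sum_u uxm_u=0\Big\}.
$$
Let $W:=\{m\in M\;|\;xm=0\}$. The displayed space contains $W^2$ and is contained in $(\ker x^2)^2$.
It is therefore finite dimensional if and only if $W$ is.

\underline{$R$ is left graded coherent.}
It suffices to show that $\dim W<\infty$ when $M$ is graded and finitely presented. Choose $c$ such
that $\Tor_1^R(k,M)$ vanishes in degrees greater than $c$. For $j\ge c$ this means:
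\begin{enumerate}
\item[$(*)$] if $\sum um_u=xm$ with $m,m_u\in M_j$, there are $n_u\in(xM)_{j-1}$ such that
$m_u=xn_u$ and $m=\sum un_u$.
\end{enumerate}

\underline{Claim:} If $s\ge 1$, $j-s\ge c$, $m_u\in M_j$, and $\sum um_u\in x^sM$, then
$m_u\in x^{s+1}M$.

\underline{Proof:} Write $\sum um_u=xm$ with $m\in x^{s-1}M$, and take $n_u$ as in $(*)$. If $s=1$,
then $m_u=xn_u\in x^2M$. If $s>1$, induction on $s$ applied to $\sum un_u=m$ gives $n_u\in x^sM$.
$\lozenge$

Let $0\ne m\in W_j\cap x^sM$ where $s\ge 0$ and $j-1-s\ge c$. Applying $(*)$ with $m_u=0$ gives
$m=\sum un_u$ with $n_u\in W_{j-1}\cap xM$. By the claim, $n_u\in x^{s+1}M$. Hence
$W_{j-1}\cap x^{s+1}M\ne 0$.

Now suppose $W_j\ne 0$ with $j>c$. Repeating this step gives $W_{j-s}\cap x^sM\ne 0$ for some $s$
with $j-2s\le c$. So there is $m\in M_{\le c}$ such that $x^sm\ne 0$ and $x^{s+1}m=0$. The torsion in
the finitely generated $k[x]$-module $k[x]M_{\le c}$ is killed by a fixed power of $x$. This bounds
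$s$, and hence $j$.

\underline{$R$ is not left coherent.}
Let $M$ be the module with one generator $g$ and relations $g=x^2yg$ and $xzg=0$. If $R$ were left
coherent, $M$ would have a resolution by finitely generated free modules, and $W$ would be finite
dimensional.

The relations of $R$ give $ux^{s+1}M\subset x^sM$. So $g\in x^sM$ with $s\ge 1$ implies
$g=x^2yg\in x^{s+1}M$. Thus $g$ lies in the submodule $\bigcap_sx^sM$, and $M=xM$. It follows that $x$
commutes with $y$ and $z$ on $M$. Hence $azg\in W$ for every word $a$ in $y$ and $z$.

To see that these elements are linearly independent, let $I:=k[x^{\pm1}]/xk[x]$ and
$$
M':=k[x^{\pm1}]\oplus\big(k\langle y,z\rangle\otimes I\big).
$$
On the second summand let $y$ and $z$ act by left multiplication. On the first let $y$ act as
$x^{-2}$, and let $z$ act as the projection onto $1\otimes I$. Both actions commute with $x$, so $M'$
is an $R$-module. There is a homomorphism $M\to M'$ that sends $g$ to $1\in k[x^{\pm1}]$. It sends
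the elements $azg$ to the linearly independent elements $a\otimes 1$. Hence $\dim W=\infty$.
\end{pf}

\end{document}
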